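\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathrm B}
\newcommand{\M}{\mathfrak M}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title[Rational Curves with at most 3 Nodes]{A SHORT COMPUTATION OF THE CHOW RING OF THE STACK OF RATIONAL CURVES WITH AT MOST 3 NODES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected form of Fulghesu's presentation of the rational Chow ring of $\M_0^{\leq 3}$. His $10$ classes generate the ring, but $22$ relations are needed rather than $11$, and we list them all.
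\end{abstract}

\maketitle

\section{Introduction}

This paper determines the rational Chow ring of the stack $\M_0^{\leq 3}$ of nodal curves of genus $0$ with at most $3$ nodes (Theorem \ref{main}). Fulghesu \cite[Theorem 6.3]{F2} presented it by $10$ generators and $11$ relations. \emph{That statement is false as printed}: Bae and Schmitt \cite{BS} computed the Hilbert series and found that a relation is missing. We therefore prove the corrected statement, with the same $10$ generators and a complete list of $22$ relations. We also show that no presentation on $10$ generators has fewer relations. We know of no earlier complete list.

The method is to evaluate classes, as polynomials, at the two curves with three nodes. Excision shows that every class can be put in a certain normal form, and the two values visibly determine that form. Each relation is then an identity of polynomials, and the list is complete because it reduces every expression to normal form. This avoids the iterated fiber products of rings and the excess intersection computations of \cite{F1,F2}. It also avoids the higher Chow groups used in \cite{BS}, where additive generators and relations are found for all the stacks $\M_{0,n}$. No result of these papers is assumed.

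The generators, the rings of the strata, the use of the bundle $E$ below, and the idea of detecting a class on the five strata are Fulghesu's \cite{F1,F2}. We replace his restriction formulas by Lemma \ref{smooth}, which compares values along subtori in the manner of \cite{CS,GKM}. For chains, that lemma is the quasi-symmetry found by Oesinghaus \cite{Oe}, and the normal form is related to the freeness of quasi-symmetric over symmetric polynomials \cite{GW}.

\section{Geometric lemmas}

We work over $\mathbb C$, as in \cite{F1}, and $A^*$ always has rational coefficients. We use the formal properties of the Chow rings of smooth stacks of finite type stratified by quotient stacks \cite{Kr}. These are functorial pull-back, invariance under affine bundles, agreement with equivariant Chow rings and, for a smooth closed substack $i\colon Z\to X$, the projection formula, the self-intersection formula and the excision sequence
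$$
A^*(Z)\xrightarrow{i_*}A^*(X)\longrightarrow A^*(X\setminus Z)\longrightarrow 0 .
$$
Excision and the projection formula have the following consequence.
\begin{itemize}
\item[(E)] If classes $\xi_j$ span $A^*(Z)$ over a subring of $A^*(X)$, then the $i_*\xi_j$ span the kernel of $A^*(X)\to A^*(X\setminus Z)$ over that subring.
\end{itemize}

The smooth stack $\M_0^{\leq 3}$ has five strata $\B\aut(C)$, one for each of the curves $C$ below. With each curve we describe a maximal torus $T\subset\aut(C)$ and its Weyl group $W$. The \emph{weight of a node} is the sum of the tangent weights of its two branches.

\smallskip
\emph{The chain $C_n$, for $0\leq n\leq 3$.} Take copies $L_0,\dots,L_n$ of $\Pro^1$ and glue $\infty\in L_{i-1}$ to $0\in L_i$. The torus $T=\Gm^{n+1}$ acts on $L_i$ with tangent weight $w_i$ at $\infty$ and $-w_i$ at $0$. The nodes have weights $x_i=w_{i-1}-w_i$. Put $d=w_0+w_n$. Then
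$$
A^*(\B T)=\Q[x_1,\dots,x_n,d].
$$
The group $W$ is generated by the reflection $w_i\mapsto -w_{n-i}$, which sends $x_i$ to $x_{n+1-i}$ and $d$ to $-d$.

\smallskip
\emph{The star $Y$.} Attach three copies of $\Pro^1$ to a central one. The torus $T=\Gm^3$ rescales the three leaves. If $y_1,y_2,y_3$ are the weights of the nodes, then $A^*(\B T)=\Q[y_1,y_2,y_3]$, and $W=S_3$ permutes the $y_i$.

\smallskip
The \emph{value} $\alpha|_C$ of a class $\alpha$ at $C$ is its pull-back to $\B T$. We write $e_k$ for the elementary symmetric polynomials, and $\M_0^n$ for the locus of curves with exactly $n$ nodes.

\begin{lemma}\label{strata}
Let $C$ have $n$ nodes, and let $i\colon\B\aut(C)\to\M_0^{\leq n}$ be the closed embedding of its stratum. Then $A^*(\B\aut(C))=A^*(\B T)^W$, and $(i_*\xi)|_C$ is $\xi$ times the product of the weights of the nodes.
\end{lemma}

\begin{proof}
The equality $A^*(\B G)=A^*(\B T)^W$ holds for every connected reductive group $G$ \cite[Proposition 6]{EG}, in particular for $\aut(C_0)=\mathrm{PGL}_2$. If $C$ is singular, the identity component $G^0$ of $\aut(C)$ is the semidirect product of $T$ with the translations of the leaves. So $\B T\to\B G^0$ is an affine bundle, and $\B G^0\to\B\aut(C)$ is a Galois cover with group $W$. The first assertion follows by transfer.

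The normal space to the stratum is the sum, over the nodes, of the tensor products of the two tangent lines \cite[Chapter XI, \S3]{ACG}. The second assertion is therefore the self-intersection formula.
\end{proof}

Let $E$ be the push-forward of the dual $\omega^\vee$ of the dualizing sheaf of the universal curve.

\begin{lemma}\label{bundle}
The sheaf $E$ is a vector bundle on $\M_0^{\leq3}$. Its weights are $-w_0,0,w_n$ at $C_n$, and $-y_1,-y_2,-y_3$ at $Y$.
\end{lemma}

\begin{proof}
On $C_0$ we have $H^0(\omega^\vee)=\mathfrak{sl}_2$ and $H^1(\omega^\vee)=0$. For singular $C$, let $D$ be the union of the components that are not leaves, or the node if $C=C_1$. There is an exact sequence
$$
0\to\bigoplus_{L\text{ leaf}}\omega_L^\vee(-2p_L)\to\omega_C^\vee\to\omega_C^\vee|_D\to0,
$$
where $p_L$ is the node on $L$. Each summand on the left has degree $0$, and its weight is minus the tangent weight of $L$ at $p_L$. For the star, the last term is $\mathcal O_{\Pro^1}(-1)$. For a chain it is trivial, and its weight is $0$ because $T$ acts trivially on the fiber of $\omega_C$ at a node. So $H^1(\omega_C^\vee)=0$ and $H^0(\omega_C^\vee)$ has the stated weights. Cohomology and base change finishes the proof.
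\end{proof}

Following \cite{F1}, we define the Mumford classes through $E$, by $\kappa_1=c_1(E)$ and $\kappa_2=2c_2(E)-c_1(E)^2$. It is convenient to trade them for
$$
a=-\kappa_1,\qquad \delta=-2\kappa_2-\kappa_1^2=c_1(E)^2-4c_2(E).
$$
By Lemma \ref{bundle},
\begin{equation}\label{adelta}
\begin{aligned}
a|_{C_n}&=e_1(x), &\qquad \delta|_{C_n}&=d^2,\\
a|_Y&=e_1(y), & \delta|_Y&=e_1(y)^2-4e_2(y).
\end{aligned}
\end{equation}

\begin{lemma}\label{smooth}
Let a class on $\M_0^{\leq3}$ have values $\varphi$ at $C_2$, $f$ at $C_3$ and $g$ at $Y$. Then
\begin{equation}\label{compat}
\begin{gathered}
f(0,x_1,x_2;d)=f(x_1,0,x_2;d)=f(x_1,x_2,0;d)=\varphi(x_1,x_2;d),\\
g(x_1,x_2,0)=\varphi(x_1,x_2;x_1-x_2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The constant family $C_2\times\A^1$ is glued from the three surfaces $L_i\times\A^1$ along sections. Blow up $(\infty,0)$ in one of them, and glue along the strict transforms instead. The torus $T$ of $C_2$ acts fiberwise on the new family, so we get a morphism $\B T\times\A^1\to\M_0^{\leq3}$. By homotopy invariance, our class has the same pull-back over $0$ and over $1$.

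The fiber over $1$ is $C_2$. The fiber over $0$ is $C_3$, with the weight $w_i$ repeated. Repeating $w_0$, $w_1$ or $w_2$ inserts a zero in the first, second or third place among the weights of the nodes, and leaves $d$ unchanged. This proves the first line.

For the second line, blow up $(1,0)\in L_1\times\A^1$ instead. The subtorus $w_1=0$ still acts, and on it $d=x_1-x_2$. The fiber over $0$ is now $Y$, with weights $x_1,x_2,0$.
\end{proof}

\section{The open substack $\M_0^0$}

At $C_0$ the invariants are the even polynomials in $d$. So Lemma \ref{strata} and (\ref{adelta}) give the following.

\begin{propos}\label{zero}
$A^*(\M_0^0)=\Q[\delta]$.
\end{propos}

\section{The first stratum}

At $C_1$ the invariants are $\Q[x_1,d^2]=\Q[a,\delta]$. The divisor class $a$ vanishes on $\M_0^0$, so on $\M_0^{\leq1}$ it is a rational multiple of $i_*1$. Both classes have value $x_1$, hence $a=i_*1$. Now (E) and Proposition \ref{zero} give the following.

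\begin{propos}\label{one}
The ring $A^*(\M_0^{\leq1})$ is generated by $a$ and $\delta$.
\end{propos}

\section{The second stratum}\label{second}

A polynomial in $x_1,x_2,d$ is invariant exactly when the coefficients of the even powers of $d$ are symmetric and those of the odd powers are antisymmetric. Hence $A^*(\M_0^2)$ has basis
$$
1,\qquad \eta=d(x_2-x_1)
$$
over $\Q[x_1+x_2,\,d^2,\,x_1x_2]$. On $\M_0^{\leq2}$ put $b=i_*1$ and $q=i_*\eta$. Their values are $x_1x_2$ and $x_1x_2\eta$. The ring of coefficients is thus generated by the values of $a,\delta,b$, and we can apply (E) and Proposition \ref{one}.

\begin{propos}\label{two}
The classes $1$ and $q$ span $A^*(\M_0^{\leq2})$ over $\Q[a,\delta,b]$.
\end{propos}

\section{The third stratum}

This stratum is the disjoint union of the closed substacks $\B\aut(Y)$ and $\B\aut(C_3)$. Call their embeddings $i'$ and $i''$.

We first extend $b$ and $q$. Let $\alpha\in A^*(\M_0^{\leq3})$, and let $f,g$ be any invariant polynomials satisfying (\ref{compat}) with $\varphi=\alpha|_{C_2}$. By Lemma \ref{smooth}, $\alpha|_{C_3}-f$ vanishes on each hyperplane $x_i=0$, and the symmetric polynomial $\alpha|_Y-g$ vanishes on each hyperplane $y_i=0$. So
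$$
\alpha|_{C_3}-f=x_1x_2x_3\,\xi'',\qquad \alpha|_Y-g=y_1y_2y_3\,\xi',
$$
with $\xi',\xi''$ invariant. By Lemma \ref{strata}, the class $\alpha-i'_*\xi'-i''_*\xi''$ has values $f$ and $g$, and it agrees with $\alpha$ on $\M_0^{\leq2}$. We use this twice.

Extend $b$ by the class $\gamma_2$ of the closure of $\M_0^2$, and take $f=e_2(x)$ and $g=e_2(y)$. Here $\xi'=\xi''=0$ for degree reasons, so these are the values of $b=\gamma_2$.

For $q$, start from any extension, which exists by excision. The polynomials
\begin{gather*}
f=d\sum_{i<j}x_ix_j(x_j-x_i)=\bigl(x_2^2-e_2(x)\bigr)\,d\,(x_1-x_3),\\
g=e_2(y)\bigl(4e_2(y)-e_1(y)^2\bigr)
\end{gather*}
are invariant and satisfy (\ref{compat}) with $\varphi=d\,x_1x_2(x_2-x_1)$. From now on $q$ denotes an extension with these two values.

Below, the values of $a,\delta,b,\dots$ at a given curve are denoted by the same letters as the classes.

\medskip
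\noindent{\bf The first component.} Put $\gamma'_3=i'_*1$. Its value at $Y$ is $e_3(y)$, so
\begin{equation}\label{star}
A^*(\B\aut(Y))\text{ is the polynomial ring }\Q[a,b,\gamma'_3].
\end{equation}

\medskip
\noindent{\bf The second component.} Put $c=\gamma''_3=i''_*1$, whose value at $C_3$ is $e_3(x)$, and let
$$
\rho=x_2,\qquad\sigma=d(x_1-x_3).
$$
As in Section \ref{second}, the invariants at $C_3$ have basis $1,\sigma$ over the ring $\Q[\rho,\,x_1+x_3,\,x_1x_3,\,d^2]$. Since $x_1+x_3=a-\rho$ and $x_1x_3=b-a\rho+\rho^2$, this ring is the polynomial ring $\Q[\rho,a,b,\delta]$, and
\begin{equation}\label{cubic}
c=\rho^3-a\rho^2+b\rho,\qquad \sigma^2=\delta\,(a^2-4b+2a\rho-3\rho^2).
\end{equation}
As $c$ is a monic cubic in $\rho$, the subring $\Lambda=\Q[a,\delta,b,c]$ is a polynomial ring, and $\Q[\rho,a,b,\delta]$ has basis $1,\rho,\rho^2$ over it. The value of $q$ is $(\rho^2-b)\sigma$. Therefore
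\begin{equation}\label{chain}
A^*(\B\aut(C_3))\text{ has basis }1,\ q,\ \rho,\ \sigma,\ \rho^2,\ \rho\sigma\text{ over }\Lambda.
\end{equation}
Define $r,s,t,u$ as the images of $\rho,\sigma,\rho^2,\rho\sigma$ under $i''_*$. We now have ten classes, with the following values.
$$
\begin{array}{c|c|c|c}
\text{class}&\text{degree}&\text{value at }C_3&\text{value at }Y\\ \hline
a&1&e_1(x)&e_1(y)\\
\delta&2&d^2&a^2-4b\\
b&2&e_2(x)&e_2(y)\\
\gamma'_3&3&0&e_3(y)\\
c&3&e_3(x)&0\\
q&4&(\rho^2-b)\sigma&-b(a^2-4b)\\
r,\ s,\ t,\ u&4,\ 5,\ 5,\ 6&c\rho,\ c\sigma,\ c\rho^2,\ c\rho\sigma&0
\end{array}
$$

\begin{propos}\label{normal}
Every class in $A^*(\M_0^{\leq3})$ has a unique expression
\begin{equation}\label{nf}
p_0+p_1q+p_2r+p_3s+p_4t+p_5u+p\,\gamma'_3,
\end{equation}
where the $p_j$ are polynomials in $a,\delta,b,c$ and $p$ is a polynomial in $a,b,\gamma'_3$. A class is determined by its values at $C_3$ and $Y$.
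\end{propos}

\begin{proof}
By Proposition \ref{two}, a given class agrees on $\M_0^{\leq2}$ with some $p_0+p_1q$. The difference is pushed forward from the two components. By (\ref{star}), (\ref{chain}) and the projection formula, it is the sum of some $p\,\gamma'_3$ and a $\Lambda$-linear combination of $c,cq,r,s,t,u$. So the expression exists.

Suppose that both values of (\ref{nf}) vanish. The value at $C_3$ is
$$
p_0+p_1q+c\,(p_2\rho+p_3\sigma+p_4\rho^2+p_5\rho\sigma),
$$
so all the $p_j$ are zero by (\ref{chain}). The value at $Y$ is then $p\,\gamma'_3$, so $p=0$ by (\ref{star}). This proves both uniqueness and the last assertion.
\end{proof}

It remains to write down the multiplication table. In the polynomial ring
$$
S=\Q[\kappa_1,\kappa_2,\gamma_2,\gamma'_3,\gamma''_3,q,r,s,t,u]=\Q[a,\delta,b,\gamma'_3,c,q,r,s,t,u]
$$
define elements $r_i,s_i,h_i$ for $i\geq0$ by
\begin{gather*}
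\begin{aligned}
(r_0,r_1,r_2)&=(c,\ r,\ t), &\quad r_{i+3}&=ar_{i+2}-br_{i+1}+cr_i,\\
(s_0,s_1,s_2)&=(s,\ u,\ cq+bs), & s_{i+3}&=as_{i+2}-bs_{i+1}+cs_i,
\end{aligned}\\
h_i=\delta\bigl((a^2-4b)r_i+2ar_{i+1}-3r_{i+2}\bigr).
\end{gather*}
All of them are $\Lambda$-linear combinations of $1,q,r,s,t,u$. They have value $0$ at $Y$, and (\ref{cubic}) gives
\begin{equation}\label{rsh}
r_i|_{C_3}=c\rho^i,\qquad s_i|_{C_3}=c\rho^i\sigma,\qquad h_i|_{C_3}=c\rho^i\sigma^2 .
\end{equation}

\begin{theorem}\label{main}
Write $a=-\kappa_1$, $\delta=-2\kappa_2-\kappa_1^2$, $b=\gamma_2$ and $c=\gamma''_3$. The rational Chow ring of $\M_0^{\leq3}$ is
$$
\Q[\kappa_1,\kappa_2,\gamma_2,\gamma'_3,\gamma''_3,q,r,s,t,u]/I,
$$
where $I$ is generated by the seven relations
\begin{equation}\label{relA}
\begin{gathered}
\gamma'_3c=\gamma'_3r=\gamma'_3s=\gamma'_3t=\gamma'_3u=0,\\
\gamma'_3\delta=\gamma'_3(a^2-4b),\qquad \gamma'_3q=-\gamma'_3b(a^2-4b)
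\end{gathered}
\end{equation}
and the fifteen relations
\begin{equation}\label{relB}
\begin{gathered}
r^2=ct,\qquad rt=cr_3,\qquad t^2=cr_4,\\
rs=cu,\qquad ru=cs_2,\qquad ts=cs_2,\qquad tu=cs_3,\\
s^2=ch_0,\qquad su=ch_1,\qquad u^2=ch_2,\\
qr=s_3-bs_1,\qquad qt=s_4-bs_2,\\
qs=h_2-bh_0,\qquad qu=h_3-bh_1,\\
q^2=\delta\bigl(b^2(a^2-4b)+2abc+5br-at-3r_3\bigr).
\end{gathered}
\end{equation}
The ring cannot be generated by fewer than $10$ elements, and every presentation on $10$ generators has at least $22$ relations.
\end{theorem}

\begin{proof}
\emph{The relations hold.} By Proposition \ref{normal} it suffices to compare values at $C_3$ and $Y$. For all but the last relation, equality is read off from the table and (\ref{rsh}). In the last one, both sides have value $b^2(a^2-4b)^2$ at $Y$. At $C_3$ that relation is $\delta$ times the identity
\begin{multline*}
(\rho^2-b)^2(a^2-4b+2a\rho-3\rho^2)\\
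=b^2(a^2-4b)+(\rho^3-a\rho^2+b\rho)(2ab+5b\rho-a\rho^2-3\rho^3).
\end{multline*}

\emph{They suffice.} The relations (\ref{relA}) reduce every monomial divisible by $\gamma'_3$ to the form $p(a,b,\gamma'_3)\,\gamma'_3$. The relations (\ref{relB}) express each of the fifteen products of two of $q,r,s,t,u$ as a $\Lambda$-linear combination of $1,q,r,s,t,u$. By induction on the degree in these five variables, they reduce every other monomial to such a combination. So every element of $S/I$ has the form (\ref{nf}), and $S/I\to A^*(\M_0^{\leq3})$ is bijective by Proposition \ref{normal}.

\emph{The numbers are minimal.} None of the relations has a constant or linear term. Their left sides are $22$ of the $55$ quadratic monomials in $a,\delta,b,\gamma'_3,c,q,r,s,t,u$, and none of these $22$ occurs on a right side. So the ideal $\mathfrak n$ of classes of positive degree satisfies
$$
\dim\mathfrak n/\mathfrak n^2=10,\qquad \dim\mathfrak n^2/\mathfrak n^3=55-22 .
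$$
In particular $10$ generators are needed. Given any presentation with $10$ generators and $N$ relations, subtract constants so that the generators lie in $\mathfrak n$. They then form a basis of $\mathfrak n/\mathfrak n^2$, so the relations have no constant or linear terms. Hence $\dim\mathfrak n^2/\mathfrak n^3\geq55-N$, that is, $N\geq22$.
\end{proof}

\begin{remark}
The ten generators are those of \cite{F2}, whose variables $(v_1,v_2,v_3,v_4)$ at $C_3$ are our $(w_0,-w_3,w_1,-w_2)$. Nine of the eleven relations printed there are (\ref{relA}), $r^2=ct$ and $rs=cu$. The printed relation for $s^2$ becomes correct when $2r$ is replaced by $3r$. The one for $q^2$ lacks the terms supported on $\B\aut(C_3)$. The other eleven relations in (\ref{relB}) are absent, the lowest being the one for $qr$ in degree $8$.
\end{remark}

\begin{remark}
By Proposition \ref{normal}, the Hilbert series of the ring is
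\begin{multline*}
\frac{1+2z^4+2z^5+z^6}{(1-z)(1-z^2)^2(1-z^3)}+\frac{z^3}{(1-z)(1-z^2)(1-z^3)}\\
=\frac{1+z^3+2z^4+z^5+z^6}{(1-z)(1-z^2)^2(1-z^3)} .
\end{multline*}
This agrees with the series obtained by Bae and Schmitt \cite{BS}.
\end{remark}

\end{document}
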